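\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Tight Welfare Bounds for Coalitional Dynamics,\\ With and Without Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachrach, Syrgkanis, Tardos and Vojnovi\'c showed that in a $(\lambda,\mu)$-coalitionally smooth game every strong Nash equilibrium achieves a fraction $\rho=\lambda/(1+\mu)$ of the optimal welfare, and that a coalitional best-response dynamic with utility transfers achieves $\rho/H_n$. We remove both the logarithm and the transfers. If at each step the coalition with the most to gain deviates, among those in which every member strictly gains, then the long-run welfare is at least $\rho/2$ of the optimum. No rule for selecting such deviations can improve the constant $1/2$ in general.

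More generally, for a broad family of distributions that activate on average a fraction $\kappa$ of the players, the guarantee is $\kappa\rho$ with transfers and $\kappa\rho/(1+\kappa)$ without, and we give matching examples. For the original dynamic we show that the logarithm is necessary in general games, but not in monotone utility games with the marginal contribution property, where we improve the loss from $O(\log n)$ to $4.3$.
\end{abstract}

\section{Introduction}
We study how much of the efficiency of strong Nash equilibria survives when coalitions keep deviating. A strong Nash equilibrium \cite{Aumann} is an outcome from which no group can deviate to the benefit of all its members. Such outcomes are often far better than the worst Nash equilibrium, but many games have none. A bound on the strong price of anarchy \cite{Andelman} is therefore most useful when it comes with a bound for play that never settles.

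Bachrach, Syrgkanis, Tardos and Vojnovi\'c \cite{BSTV} introduced coalitional smoothness for this purpose. In a $(\lambda,\mu)$-coalitionally smooth game with $n$ players, strong Nash equilibria achieve a fraction
\[
\rho=\frac{\lambda}{1+\mu}
\]
of the optimal welfare. In their dynamic, a group size $k$ is drawn with probability proportional to $1/k$, and a random group of that size maximizes its total utility. They proved that every steady state achieves a fraction $\rho/H_n$, where $H_n$ is the $n$-th harmonic number. Their proof gives the slightly stronger $\lambda/(H_n+\mu)$. To our knowledge this has remained the best bound that follows from coalitional smoothness.

This result falls short of the equilibrium bound in two ways. The guarantee vanishes as the number of players grows. It also relies on transfers, since a group may move even though some of its members lose, and so the dynamic need not stop at a strong Nash equilibrium. Ideally one would keep the fraction $\rho$ using only deviations that benefit every deviator. We show that half of $\rho$ can be kept, and that in general this is the most one can ask for.

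\paragraph{Our Results.} Let $p_k$ be the probability that the selected group has size $k$, and let $\kappa=\sum_k kp_k/n$ be the expected fraction of players selected. We call $p$ \emph{regular} if $kp_k$ is non-decreasing in $k$. Examples are the harmonic distribution of \cite{BSTV} ($\kappa=1/H_n$), the uniform distribution ($\kappa>1/2$), and always selecting everyone ($\kappa=1$).
\begin{itemize}
\item With transfers and regular $p$, a single step from any profile gives expected welfare at least $\kappa\rho\cdot\opt$ (Theorem~\ref{thm:main}). The factor $1/H_n$ of \cite{BSTV} is thus the fraction of players selected, and uniform sizes give $\rho/2$.
\item Without transfers, we let the selected players carry out the deviation of largest total gain among those that strictly benefit every deviator. For regular $p$ this dynamic stops exactly at strong Nash equilibria, and its long-run welfare is at least $\frac{\kappa}{1+\kappa}\rho\cdot\opt$ (Theorem~\ref{thm:main}). For $\kappa=1$ the fraction is $\rho/2$.
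\item For the unchanged dynamic of \cite{BSTV} we prove a bound independent of $n$ in monotone utility games. When each player receives at least his marginal contribution, the bound is $\opt/4.3$ (Theorem~\ref{thm:monotone}).
\item Large groups are needed. Groups of size at most $k$ can yield a positive guarantee if and only if $H_n-H_k<\lambda$, that is, roughly when $k>e^{-\lambda}n$ (Theorem~\ref{thm:threshold}).
\item The factors $\kappa$ and $\kappa/(1+\kappa)$ are tight up to an additive $O(1/\log n)$, and the worst case of the dynamic of \cite{BSTV} is $(1+o(1))\lambda/H_n$ (Theorem~\ref{thm:tight}). No rule for selecting deviations that benefit every deviator guarantees $\rho$, for any $\mu$. For $\mu=0$ no rule guarantees more than $\rho/2$ (Theorem~\ref{thm:anyrule}).
\end{itemize}
Two constants remain undetermined. We do not claim that $4.3$ is optimal, and for a fixed $\mu>0$ a different selection rule might achieve a fraction strictly between $\rho/2$ and $\rho$.

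\subsection*{Related Work}
Smoothness is due to Roughgarden \cite{Roughgarden}, and sink equilibria to Goemans, Mirrokni and Vetta \cite{Goemans}. The latter showed that unilateral best responses can lose a factor linear in $n$ in the valid utility games of Vetta \cite{Vetta}. Konda, Chandan and Marden \cite{Konda} showed that a version of unilateral smoothness gives no guarantee for sink equilibria. Ferguson, Paccagnan, Pradelski and Marden \cite{Ferguson} bound the welfare of equilibria and dynamics with groups of bounded size in common interest games, under a different smoothness condition. Liu, Farina and Ozdaglar \cite{Liu} study the computation of outcomes that minimize the gain of deviating coalitions. Dynamics in which every deviator strictly gains were studied by Avrachenkov and Singh \cite{Avrachenkov}, from the viewpoint of stochastic stability. Selecting the move of largest gain is standard for unilateral dynamics (see e.g.\ \cite{APW}).

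Our proof uses two earlier ideas. Removing blocking players one at a time is the argument of Epstein, Feldman and Mansour \cite{Epstein} and of \cite{BSTV} for equilibria. Averaging over random orders is the argument of \cite{BSTV} for dynamics. We interleave the two, and we apply smoothness at the profiles that coalitions can reach, instead of at the current profile. A unilateral argument in this last spirit is used in \cite{Konda} to find one good profile in each better-response sink.

\section{Coalitional Smoothness and Profitable Deviations}\label{sec:smooth}
In this section we prove the inequality behind all our welfare guarantees. We consider finite games with players $[n]$ and non-negative utilities $u_i$. We write $SW(s)=\sum_i u_i(s)$ and $\opt=\max_s SW(s)$. A deviation $s'_D$ of a non-empty coalition $D$ from a profile $s$ is \emph{profitable} if $u_i(s'_D,s_{-D})>u_i(s)$ for every $i\in D$. Members of $D$ may keep their strategies. A strong Nash equilibrium is a profile with no profitable deviation.

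\begin{defn}[Coalitional Smoothness \cite{BSTV}]
Let $\lambda>0$ and $\mu\ge0$. A game is $(\lambda,\mu)$-coalitionally smooth if there is a profile $s^*$ such that, for every profile $s$ and every order of the players,
\[
\sum_{i=1}^n u_i(s^*_{N_i},s_{-N_i})\ \ge\ \lambda\cdot\opt-\mu\cdot SW(s),
\]
where $N_i$ consists of $i$ and the players after $i$ in the order.
\end{defn}

Taking $s=s^*$ shows that $\rho\le1$ whenever $\opt>0$. The next definition lets us treat both kinds of dynamics together.

\begin{defn}[Surplus]
Fix a profile $s$ and reservation utilities $r\in\R_+^n$, and let $R=\sum_i r_i$. The surplus $G(C)$ of a group $C$ is the maximum of
\[
\sum_{i\in D}\big(u_i(s'_D,s_{-D})-r_i\big)
\]
over all $D\subseteq C$ and $s'_D$ for which every summand is positive. The empty set is allowed and has value $0$. We write $G_k$ for the average of $G(C)$ over groups of size $k$.
\end{defn}

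If $r_i=u_i(s)$, then $G(C)$ is the largest total gain of a profitable deviation inside $C$. If $r=0$, then $G(C)$ is at most the largest total utility that $C$ can obtain.

\begin{theorem}\label{thm:surplus}
In a $(\lambda,\mu)$-coalitionally smooth game, for all $s$ and $r$ and all weights $0\le\theta_1\le\dots\le\theta_n$,
\[
\sum_{k=1}^n\theta_k\,\frac{G_k}{k}\ \ge\ \frac{\rho\cdot\opt-R}{n}\sum_{k=1}^n\theta_k .
\]
\end{theorem}

We first extract the consequences of smoothness that we need. Below, $j\alpha_j$ means $0$ when $j=0$.

\begin{lemma}\label{lem:peel}
There are non-negative numbers $\alpha_1,\dots,\alpha_n$ and $w_0,\dots,w_{n-1}$ such that, for $1\le k\le n$ and $0\le j<n$,
\begin{align}
G_k&\ge k\alpha_k,\label{eq:a}\\
G_k&\ge\frac{n-k}{n-j}\,j\alpha_j+\frac{k-j}{n-j}\,w_j\qquad\text{if } j\le k,\label{eq:b}\\
\sum_{l>j}\alpha_l+j\alpha_{j+1}+\mu w_j&\ge\lambda\cdot\opt-(1+\mu)R.\label{eq:c}
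\end{align}
\end{lemma}

\begin{proof}
For $D\subseteq[n]$ let $s^D=(s^*_D,s_{-D})$, and let $g_i(D)=u_i(s^D)-r_i$ for every $i\in[n]$. Call $D$ \emph{willing} if $g_i(D)>0$ for all $i\in D$. To \emph{peel} a set, repeatedly delete from the current set $D$ its lowest-numbered member with $g_i(D)\le0$, until the current set is willing.

Let $C_n=[n]$, and obtain $D_n$ by peeling $[n]$. For $k=n,\dots,1$, choose $i_k$ uniformly from $C_k$, let $C_{k-1}=C_k\setminus\{i_k\}$, and obtain $D_{k-1}$ by peeling $D_k\setminus\{i_k\}$. Then $C_k$ is a uniformly random group of size $k$, the set $D_k\subseteq C_k$ is willing, and $D_{k-1}\subseteq D_k$. Define
\[
\alpha_k=\frac1k\,\E\sum_{i\in D_k}g_i(D_k),\qquad
w_j=\E\sum_{i\in[n]}g_i(D_j)^+,
\]
where $x^+=\max\{x,0\}$. Inequality \eqref{eq:a} is immediate.

For \eqref{eq:b}, form $C$ by adding to $C_j$ a set of $k-j$ other players, chosen uniformly with fresh randomness. Then $C$ is a uniformly random group of size $k$. The players $i\in C$ with $g_i(D_j)>0$ include all of $D_j$, so they can deviate to $s^{D_j}$. Hence $G(C)\ge\sum_{i\in C}g_i(D_j)^+$. Each player outside $C_j$ is added with probability $q=\frac{k-j}{n-j}$, so
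\[
G_k\ \ge\ (1-q)\,\E\sum_{i\in C_j}g_i(D_j)^++q\,w_j\ \ge\ (1-q)\,j\alpha_j+q\,w_j .
\]

For \eqref{eq:c}, fix the random choices. Every player outside $D_j$ was deleted from the current set at some moment, either by peeling or as a player $i_l\in D_l$ with $l>j$. Order the players as follows: first those outside $D_{j+1}$ in order of deletion, then those of $D_j$, and then those of $D_{j+1}\setminus D_j$ in order of deletion. Apply smoothness with this order \emph{at the profile $s^{D_j}$}. The term of player $i$ is $u_i(s^{N_i\cup D_j})$. If $i\in D_j$, then $N_i\cup D_j=D_{j+1}$. If $i\notin D_j$, then $N_i\cup D_j$ is the set from which $i$ was deleted, so the term of a peeled player is at most $r_i$. Subtracting $R$ from both sides gives
\[
\sum_{l>j}\mathbf 1[i_l\in D_l]\,g_{i_l}(D_l)+\sum_{i\in D_j}g_i(D_{j+1})\ \ge\ \lambda\cdot\opt-\mu\cdot SW(s^{D_j})-R .
\]
Now take expectations. Given $C_l$ and $D_l$, the player $i_l$ is uniform in $C_l$, so the $l$-th term of the first sum has mean $\alpha_l$. Since $D_{j+1}$ is willing and $D_j\subseteq D_{j+1}\setminus\{i_{j+1}\}$, the second sum has mean at most $(j+1)\alpha_{j+1}-\alpha_{j+1}=j\alpha_{j+1}$. Finally, $\E\,SW(s^{D_j})\le R+w_j$.
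\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Let $\tau=(\rho\cdot\opt-R)/n$, so that the right-hand side of \eqref{eq:c} is $(1+\mu)n\tau$. A non-negative non-decreasing sequence is a non-negative combination of indicators of sets $\{m,\dots,n\}$. It therefore suffices to prove
\begin{equation}\label{eq:tail}
\sum_{k=m}^n\Big(\frac{G_k}{k}-\tau\Big)\ge0\qquad\text{for every } m\in[n].
\end{equation}
Let $j\in\{0,\dots,n\}$ minimize $T_j=\sum_{l>j}(\alpha_l-\tau)$. If $T_j\ge0$, then \eqref{eq:tail} follows from \eqref{eq:a}.

Suppose that $T_j<0$, so that $j<n$. By minimality, $\alpha_{j+1}\le\tau$ and $j\alpha_j\ge j\tau$. Thus
\[
\sum_{l>j}\alpha_l+j\alpha_{j+1}<(n-j)\tau+j\tau=n\tau,
\]
and \eqref{eq:c} gives $\mu w_j>\mu n\tau$. Hence $\mu>0$ and $w_j>n\tau$. By \eqref{eq:b}, every $k>j$ satisfies
\[
G_k\ \ge\ \frac{(n-k)j+(k-j)n}{n-j}\,\tau\ =\ k\tau .
\]
So the terms of \eqref{eq:tail} with $k>j$ are non-negative. If $m\le j$, then by \eqref{eq:a} the remaining terms sum to at least $T_{m-1}-T_j\ge0$.
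\end{proof}

Putting all the weight on $k=n$ and taking $r_i=u_i(s)$ extends the strong price of anarchy bound of \cite{BSTV} to every profile.

\begin{corollary}
In a $(\lambda,\mu)$-coalitionally smooth game, if $SW(s)<\rho\cdot\opt$, then $s$ has a profitable deviation whose total gain is at least $\rho\cdot\opt-SW(s)$.
\end{corollary}

\section{Coalitional Dynamics With and Without Transfers}\label{sec:dynamics}
At each step we draw a size $k$ from $p$, and then a group $C$ of size $k$ uniformly at random. We consider two ways for the group to act.
\begin{itemize}
\item In the \emph{best-response dynamic}, $C$ moves to a joint strategy that maximizes its total utility. With the harmonic distribution $p_k=1/(kH_n)$, this is the dynamic of \cite{BSTV}.
\item In the \emph{improvement dynamic}, a profitable deviation of largest total gain is carried out, among those of all coalitions $D\subseteq C$. If there is none, the profile does not change.
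\end{itemize}
Ties are broken by an arbitrary fixed rule. A \emph{sink equilibrium} is a stationary distribution of the resulting Markov chain. Every regular $p$ has $p_n>0$, so the absorbing states of its improvement dynamic are exactly the strong Nash equilibria.

\begin{theorem}\label{thm:main}
Let the game be $(\lambda,\mu)$-coalitionally smooth and let $p$ be regular.
\begin{enumerate}
\item[(i)] In the best-response dynamic, $\E[SW(s^{t+1})\mid s^t]\ge\kappa\rho\cdot\opt$. In particular, every sink equilibrium has expected welfare at least $\kappa\rho\cdot\opt$.
\item[(ii)] In the improvement dynamic, every sink equilibrium has expected welfare at least $\frac{\kappa}{1+\kappa}\rho\cdot\opt$. From any initial profile, the average expected welfare of $s^0,\dots,s^T$ is at least $\frac{T}{T+1}$ times this bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s=s^t$. Take $r=0$ for the best-response dynamic and $r_i=u_i(s)$ for the improvement dynamic. Utilities are non-negative, so in both cases the welfare after $C$ acts is at least $G(C)$. Theorem~\ref{thm:surplus} with $\theta_k=kp_k$ gives
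\[
\E[SW(s^{t+1})\mid s^t]\ \ge\ \sum_kp_kG_k\ \ge\ \kappa\,(\rho\cdot\opt-R).
\]
With $R=0$ this is (i). With $R=SW(s^t)$ it gives
\[
\E\,SW(s^{t+1})+\kappa\,\E\,SW(s^t)\ \ge\ \kappa\rho\cdot\opt .
\]
At a sink equilibrium the two expectations are equal, which proves the first claim of (ii). Summing over $t=0,\dots,T-1$ gives $(1+\kappa)\sum_{t=0}^T\E\,SW(s^t)\ge T\kappa\rho\cdot\opt$, which proves the second.
\end{proof}

With uniform sizes, (i) gives $\rho/2$ although the grand coalition is selected only with probability $1/n$. With $p_n=1$, the bound in (ii) is also $\rho/2$. Here selecting everyone does not trivialize the problem, because a single player who would not gain can block a move to the optimum.

\subsection{Monotone Utility Games}
We now return to the harmonic distribution. Suppose that each player has a strategy $s_i^{out}$ of staying out. For a function $\Psi$ on profiles, write $\partial_i\Psi(s)=\Psi(s)-\Psi(s_i^{out},s_{-i})$. The game is \emph{monotone} if $\partial_iSW\ge0$ for all $i$. If also $u_i\ge\gamma\,\partial_iSW$ for all $i$, then the game is $(\gamma,\gamma)$-coalitionally smooth \cite{BSTV}, so $\rho=\gamma/(1+\gamma)$. No submodularity is assumed. For $0<\gamma\le1$ let
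\[
c(\gamma)=\frac{3-\gamma}{1+3\ln(3/\gamma)} .
\]

\begin{theorem}\label{thm:monotone}
Consider a monotone game with $u_i\ge\gamma\,\partial_iSW$ for all $i$, and let $p$ be harmonic. Every sink equilibrium of the best-response dynamic has expected welfare at least $c(\gamma)\rho\cdot\opt$. For the improvement dynamic the bound is $\frac{c(\gamma)}{1+c(\gamma)}\rho\cdot\opt$. When $\gamma=1$, these bounds exceed $\opt/4.3$ and $\opt/6.3$ respectively.
\end{theorem}

The reason is that small groups cannot destroy much of the welfare that large groups create.

\begin{lemma}\label{lem:persist}
Let $0<\gamma\le1$. Suppose that $\Psi\ge0$, $\partial_i\Psi\ge0$ and $\gamma\sum_i\partial_i\Psi\le\Psi$ at every profile. If a uniformly random group $C$ of size $k$ moves from $s$ to $s'$ in any way, then $\E\,\Psi(s')\ge\big(1-\frac{k}{\gamma n}\big)\Psi(s)$.
\end{lemma}

\begin{proof}
We have $\Psi(s')\ge\Psi(s_C^{out},s_{-C})$. Let $f_k$ be the mean of the right-hand side, so that $f_0=\Psi(s)$. Withdrawing one more random player shows that $f_k-f_{k+1}\le f_k/(\gamma(n-k))$. We prove $f_k\ge(1-\frac{k}{\gamma n})f_0$ by induction. The claim for $k+1$ is trivial if $k+1\ge\gamma n$. Otherwise $\gamma(n-k)>1$, and
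\[
f_{k+1}\ \ge\ \Big(1-\frac1{\gamma(n-k)}\Big)\Big(1-\frac k{\gamma n}\Big)f_0\ \ge\ \Big(1-\frac{k+1}{\gamma n}\Big)f_0 ,
\]
where the last step uses $1-\frac{k}{\gamma n}\le\frac{n-k}{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Draw $s$ from a sink equilibrium and let $W=\E\,SW(s)$. Let $W_k$ be the expected welfare after a random group of size $k$ acts. Stationarity gives $\sum_k(W_k-W)/k=0$.

Choose $r$ as in the proof of Theorem~\ref{thm:main}, so that $W_k\ge\E\,G_k$. Since $\gamma\sum_i\partial_iSW\le\sum_iu_i=SW$, Lemma~\ref{lem:persist} also gives $W_k\ge(1-\frac k{\gamma n})W$. Mixing these two bounds with weights $\theta_k\in[0,1]$ and $1-\theta_k$, we get
\[
0\ \ge\ \sum_k\theta_k\,\frac{\E\,G_k-W}{k}-\frac{W}{\gamma n}\sum_k(1-\theta_k).
\]
Let $x=\gamma/3$, and let $\theta_k$ be $n$ times the length of $[\frac{k-1}n,\frac kn]\cap[x,1]$. These weights are non-decreasing, $\sum_k\theta_k=(1-x)n$, and $\sum_k\theta_k/k\le\int_x^1dy/y=\ln(1/x)$. Theorem~\ref{thm:surplus} now yields
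\[
W\Big(\ln\frac1x+\frac x\gamma\Big)\ \ge\ (1-x)\,(\rho\cdot\opt-\E R).
\]
That is, $W\ge c(\gamma)(\rho\cdot\opt-\E R)$. We have $\E R=0$ for the best-response dynamic and $\E R=W$ for the improvement dynamic. For $\gamma=1$ the resulting bounds are $\opt/(1+3\ln3)$ and $\opt/(3+3\ln3)$.
\end{proof}

The same argument covers potential games in which staying out gives utility $0$ and the potential satisfies $\lambda\cdot SW\le\Phi\le\mu\cdot SW$ at every profile. Such games are $(\lambda,\mu)$-coalitionally smooth \cite{BSTV}. Here $\partial_i\Phi=u_i$, so Lemma~\ref{lem:persist} applies to $\Phi$ with $\gamma=\min\{\lambda,1\}$. After $C$ best-responds, the potential is at least $\lambda G(C)$. Repeating the proof with $\Phi$ in place of $SW$ gives $\E\,\Phi\ge\lambda c(\gamma)\rho\cdot\opt$. Every sink equilibrium of the harmonic best-response dynamic therefore has expected welfare at least $\frac\lambda\mu c(\gamma)\rho\cdot\opt$.

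\subsection{Coalitions of Bounded Size}
Regular distributions sometimes select very large groups. The next theorem says exactly how large the groups have to be.

\begin{theorem}\label{thm:threshold}
Let $\lambda\le1+\mu$, let $k\in[n]$, and put $\Delta=\lambda-(H_n-H_k)$.
\begin{enumerate}
\item[(i)] In every $(\lambda,\mu)$-coalitionally smooth game, for all $s$ and $r$,
\[
(2+2\mu n/k)\,G_k\ \ge\ \Delta\cdot\opt-(1+\mu)R .
\]
Consequently, when $p_k=1$, sink equilibria achieve a fraction at least $\Delta/(2+2\mu n/k)$ of the optimum under the best-response dynamic, and at least $\Delta/(3+\mu+2\mu n/k)$ under the improvement dynamic.
\item[(ii)] If $\Delta\le0$, then for every $\varepsilon\in(0,1)$ some $(\lambda,\mu)$-coalitionally smooth game has a profile of welfare $\varepsilon\cdot\opt$ that neither dynamic leaves when all groups have size at most $k$.
\end{enumerate}
\end{theorem}

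\begin{proof}
(i) We have $G_l\le\opt$ for all $l$, and $G_l\le G_k$ for $l\le k$. Let $j=\lfloor k/2\rfloor$. By \eqref{eq:a},
\[
\sum_{l>k}\alpha_l\le(H_n-H_k)\opt,\qquad
\sum_{l=j+1}^k\alpha_l\le\frac{k-j}{j+1}\,G_k\le G_k,\qquad
j\alpha_{j+1}\le G_k .
\]
By \eqref{eq:b}, $w_j\le\frac{n-j}{k-j}G_k\le\frac{2n}kG_k$. Substituting in \eqref{eq:c} proves the inequality. The bounds for sink equilibria follow as in Theorem~\ref{thm:main}.

(ii) Each player chooses $*$ or $o$. Let $J$ be the set of players on $*$. If $J=\emptyset$, everyone receives $\varepsilon/n$. If $|J|>k$, each member of $J$ receives $1/|J|$. All other utilities are $0$. Since $\Delta\le0$ implies $k<n$, we have $\opt=1$.

Let $s^*$ be the all-$*$ profile. At a profile with $|J|\le k$, the players outside $J$ contribute at least $H_n-H_k\ge\lambda$ to the smoothness sum. At a profile with $|J|>k$, the welfare is $1$ and every term is at least $1/n$, so the sum is at least $1\ge\lambda-\mu$. The game is therefore $(\lambda,\mu)$-coalitionally smooth. From the all-$o$ profile, any change by at most $k$ players gives everyone utility $0$.
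\end{proof}

Since $G_l$ is non-decreasing in $l$, part (i) gives a guarantee independent of $n$ for every distribution, regular or not, that puts constant mass on sizes above $(e^{-\lambda}+\varepsilon)n$.

\section{Coalitional Dynamics vs.\ Worst Strong Nash Equilibrium}\label{sec:tight}
In this section we show that the gap between Theorem~\ref{thm:main} and the equilibrium guarantee $\rho$ is real. A single game serves for both dynamics and all distributions. Let
\[
\eta=\frac{\sum_kp_k(k/n)^{n/2}}{\sum_{k\ge n/2}p_k(1-k/n)},
\]
with $\eta=\infty$ if the denominator vanishes. This term accounts for the optimal play of the grand coalition. If $p_k\propto k^{\beta-1}$ for a fixed $\beta\ge0$, the numerator is $O(p_n)$ and the denominator is $\Omega(np_n)$, so $\eta=O(1/n)$. This covers the harmonic and uniform distributions.

\begin{theorem}\label{thm:tight}
Let $0<\lambda<1+\mu<H_n$ and $\varepsilon>0$, and put $a=\mu\rho/(H_n-1)$. There is an $n$-player $(\lambda,\mu)$-coalitionally smooth game with $\opt=1$ in which, for every $p$ and every tie-breaking rule:
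\begin{enumerate}
\item[(i)] the best-response dynamic has a sink equilibrium of expected welfare at most $\kappa\rho+(1-\kappa)a+\eta+\varepsilon$;
\item[(ii)] the improvement dynamic has a sink equilibrium of expected welfare at most $\frac\kappa{1+\kappa}\rho+a+\frac1n+\varepsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:tight}. There we also show that $\eta$ can be dropped when $\lambda=1+\mu$, for a suitable tie-breaking rule.

For fixed $\lambda$ and $\mu$ we have $a=O(1/\log n)$. For the harmonic distribution, $\kappa\rho+(1-\kappa)a=\lambda/H_n$. The worst case of the dynamic of \cite{BSTV} thus lies between $\lambda/(H_n+\mu)$ and $\lambda/H_n+O(1/n)$. To remove the logarithm one must either change the dynamic, as in Theorem~\ref{thm:main}, or restrict the games, as in Theorem~\ref{thm:monotone}.

It remains to ask whether a better choice of profitable deviations could avoid the loss. The next theorem allows any choice, including one made by a planner who knows the game and the history. Time is counted in deviations.

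\begin{theorem}\label{thm:anyrule}
Let $\mu\ge0$ and $0<\lambda\le(1+\mu)/2$, and let $m$ be the least positive integer with $H_m\ge1+\mu$. For every $\varepsilon>0$ there are a $(\lambda,\mu)$-coalitionally smooth game and an initial profile from which no sequence of profitable deviations reaches a strong Nash equilibrium, and every infinite such sequence has long-run average welfare at most $\big(\frac m{m+1}\rho+\varepsilon\big)\opt$.
\end{theorem}

For $\mu=0$ we have $m=1$. The bound is then $\rho/2+\varepsilon$, which matches Theorem~\ref{thm:main}(ii) with $p_n=1$.

\begin{proof}
Assume that $\varepsilon<\rho$, and let $\varepsilon'=\varepsilon/(m+1)<\rho/m$. There are two teams $A$ and $B$ of $m$ players each, whose members choose $*$ or $o$. One further player $d$ chooses $A$, $B$ or $*$. Let $j_T$ be the number of members of team $T$ on $*$. Utilities not listed below are $0$.
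\begin{itemize}
\item If $d$ chooses $T$ and $j_T\ge1$, the members of $T$ on $*$ share $\rho$ equally. We call such a profile \emph{high}.
\item If $d$ chooses $T$ and $j_T=0$, then $d$ and each member of $T$ receive $\varepsilon'$. We call such a profile \emph{low}.
\item If $d$ chooses $*$, the members of $A$ on $*$ share $\rho$ equally, and the members of $B$ on $*$ share $1-\rho\ge\rho$ equally.
\end{itemize}
Thus $\opt=1$. Let $s^*$ be the all-$*$ profile. Given $s$, let $T$ be the team chosen by $d$, with $T=A$ if $d$ chooses $*$. In the smoothness sum, a member of $T$ whose term has $j$ members of $T$ on $*$ receives at least $\rho/j$. If $j_T=0$ at $s$, the sum is therefore at least $\rho H_m\ge\lambda$. If $j_T\ge1$, the sum is at least $\rho$ and $SW(s)\ge\rho$, which suffices because $\lambda=(1+\mu)\rho$. So the game is $(\lambda,\mu)$-coalitionally smooth.

Start at a low profile. Player $d$ never switches to $*$, since it pays him $0$. At a low profile, a member of the chosen team gains by switching to $*$. At a high profile, $d$ and the other team all gain by moving to a low profile. Hence no strong Nash equilibrium is reached.

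Consider a profitable deviation from a high profile with chosen team $T$. If $d$ switches, he must gain, so the new profile is low. If $d$ does not switch, the other team still receives $0$, so only members of $T$ can switch. None of them gains by leaving $*$, so $j_T$ increases. At most $m$ consecutive profiles are therefore high. High profiles have welfare $\rho$ and low profiles have welfare $\varepsilon$, which proves the bound.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}
Since $H_n-1>\mu$, we have $a<\rho$. Choose $b$ with $a<b<\min\{\rho,a+\varepsilon\}$. Each player chooses $*$, $\dagger$, or a subset of $[n]$. There are three types of profile.
\begin{enumerate}
\item The set $J$ of players on $*$ is non-empty. Everyone receives $(\rho-a)/n$, and each member of $J$ receives a further $a/|J|$.
\item Everyone plays $\dagger$. Player $1$ receives $1$ and the others receive $0$.
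\item In any other profile, let $K$ be the symmetric difference of the sets played. Each member of $K$ who does not play $\dagger$ receives $f(K)=(\rho-b)/n+b/|K|$. The others receive $0$.
\end{enumerate}
The welfare is $\rho$ in type 1 and at most $(\rho-b)|K|/n+b\le\rho$ in type 3, so $\opt=1$. Note that $f(K)\ge\rho/n$, and that any one player can make $K$ equal to any set.

\paragraph{Smoothness.} Let $s^*$ be the all-$*$ profile. If $s$ has type 1, every term of the smoothness sum is at least $\rho/n$, so the sum is at least $\rho=\lambda-\mu\cdot SW(s)$. Otherwise nobody plays $*$ in $s$, and the sum equals $\rho-a+aH_n=\lambda$.

\paragraph{Best-response dynamic.} Consider a profile in which nobody plays $*$, and let $Z$ be the set of players not on $\dagger$. Let $C$ be the selected group, of size $k$. If $Z\cup\{1\}\subseteq C$, the unique best response leads to the type 2 profile, and $Z$ becomes empty.

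Otherwise $k<n$, and the type 2 profile is either unreachable or worth $0$ to $C$. A type 1 profile gives $C$ at most $(\rho-a)k/n+a$. A type 3 profile gives $C$ at most $(\rho-b)k/n+b$, with equality exactly when $K=C$ and no member of $C$ plays $\dagger$. This value is attainable, and it exceeds the type 1 bound by $(b-a)(1-k/n)>0$. So the new profile has welfare $(\rho-b)k/n+b$, and $Z$ becomes $Z\cup C$.

The profiles without $*$ thus form a closed set, which supports a stationary distribution $\pi$. Its expected welfare is at most $\kappa\rho+(1-\kappa)b+\pi(Z=\emptyset)$. Call a profile \emph{near} if $|Z|<n/2$, and \emph{far} otherwise. A near profile becomes far whenever $1\notin C$ and $k\ge n/2$, and the probability of this event is the denominator of $\eta$. A far profile becomes near only if $Z\subseteq C$, which has probability at most $\sum_kp_k(k/n)^{n/2}$. The two flows are equal under $\pi$, so $\pi(Z=\emptyset)\le\pi(\text{near})\le\eta$. This proves (i).

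If the strategy $\dagger$ is deleted, the optimum becomes $\rho$ and the game is $(1+\mu,\mu)$-coalitionally smooth. Let the grand coalition break ties in favor of $K=[n]$. The same argument then gives a sink equilibrium achieving a fraction $\kappa+(1-\kappa)b/\rho$ of the optimum, for every $p$. Here $b/\rho$ can be taken arbitrarily close to $\mu/(H_n-1)$.

\paragraph{Improvement dynamic.} Let $\Omega$ be the set of profiles in which everyone plays a set and $K\ne\emptyset$. Fix a profile in $\Omega$ and a group $C$. Let $L=C\setminus K$, so that $|L|<n$. In a profitable deviation to a profile of type 2 or 3 nobody switches to $\dagger$. Indeed, $\dagger$ pays $0$ in type 3, and reaching type 2 would require player $2$ to switch and receive $0$. It remains to compare deviations to type 1 with deviations to a profile of $\Omega$ having a new set $K'$.

Suppose that $L\ne\emptyset$. In a deviation to type 1, a member of $K$ gains only if he is in $J$, and then by at most $a/|J|$. The total gain is therefore at most $(\rho-a)|L|/n+a$. In a deviation to $K'$, only members of $K'$ gain. Those in $L$ gain $f(K')$, and those in $K$ gain less than $b/|K'|$. The total gain is at most $(\rho-b)|L|/n+b$, with equality exactly when the coalition is $L$ and $K'=L$. This value is attainable and exceeds the type 1 bound. Hence $K'=L$.

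Suppose that $L=\emptyset$. A profitable deviation with $|J|=j$, or with $|K'|=j$, has total gain at most
\[
a-j\Big(f(K)-\frac{\rho-a}n\Big)\qquad\text{or}\qquad b-j\Big(f(K)-\frac{\rho-b}n\Big),
\]
respectively. The first expression is non-increasing in $j$ and the second is strictly decreasing. At $j=1$ the second is strictly larger and equals $b-b/|K|$, which a member of $C$ obtains by making $K'$ consist of himself. So the dynamic moves to a singleton $K'$ if $|K|>1$, and stays put if $|K|=1$.

Thus $\Omega$ is closed, and in all cases $|K'|\le|C\setminus K|+1$. Take a stationary distribution on $\Omega$ and let $x=\E|K|/n$. Each player is selected with probability $\kappa$, so $x\le\kappa(1-x)+1/n$. The expected welfare is
\[
(\rho-b)x+b\ \le\ \frac{\kappa}{1+\kappa}\,\rho+\frac1n+b ,
\]
which proves (ii). \qed

\end{document}
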